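\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\csm}{{c_{\text{SM}}}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
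\DeclareMathOperator{\Spla}{Splay}

\title{Splayedness, logarithmic forms of all degrees, and Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two reduced divisors in an $n$-dimensional complex manifold are
splayed if and only if the logarithmic forms along their union are generated by
products of logarithmic forms along the two divisors. No freeness or $\Ext$
hypothesis is needed, it suffices to test degree $n$, and the criterion extends
to any number of arbitrary subschemes. Generation in degrees $\le q$ always
forces microlocal transversality in codimension $q+1$. For two free divisors,
and in many other cases, it is equivalent to splayedness in codimension $q+1$.
However, for every $n\ge 4$ there are non-splayed divisors for which generation
fails only in degree $n$. We also show that, on a projective variety, the
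identity of Aluffi and Faber for Chern classes of logarithmic derivations
characterizes splayedness.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $D_1$, $D_2$ be reduced divisors without common components in a complex
manifold $V$ of dimension $n$, and let $D=D_1\cup D_2$. The divisors are
{\em splayed\/} at $p$ if some coordinate system at $p$ separates the variables
in their equations. Faber proved that this happens exactly when their logarithmic
derivations together span all derivations, and asked for a counterpart involving
logarithmic forms (\cite{Fab}, Proposition~3.10 and the question following it).

Aluffi and Faber gave a partial answer (\cite{AF}, Theorem~2.12). Splayedness
implies
\begin{equation}\label{eq:one}
\Omega^1_{V,p}(\log D_1)+\Omega^1_{V,p}(\log D_2)=\Omega^1_{V,p}(\log D)\quad,
\end{equation}
and the converse holds if $\Ext^1_\cO(\Omega^1_{V,p}(\log D),\cO)=0$, but not in
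general. Schulze's version for residues (\cite{Schulze}, Proposition~6.6;
\cite{AF}, Remark~2.17) has a converse when $D$ is free. Aluffi and Faber also
derived an identity for Chern classes of logarithmic derivations along splayed
divisors, and proposed a parallel identity for Chern-Schwartz-MacPherson classes.
They proved the latter in \cite{AF2}, and Sch\"urmann extended it to
non-characteristic intersections (\cite{Schurmann}).

In this paper we obtain a criterion with no hypothesis on the divisors. Equality
\eqref{eq:one} concerns the degree~$1$ part of the multiplication map
\[
\Phi\colon\ \Omega^\bullet_{V,p}(\log D_1)\otimes_{\Omega^\bullet_{V,p}}
\Omega^\bullet_{V,p}(\log D_2)\longrightarrow \Omega^\bullet_{V,p}(\log D)\quad.
\]
We prove that {\em $D_1$ and $D_2$ are splayed at $p$ if and only if $\Phi$ is
bijective, if and only if $\Phi$ is injective, if and only if $\Phi$ is surjective
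in degree~$n$\/} (Corollary~\ref{cor:div}). This is a special case of a criterion
for any number of subschemes, of any codimension and possibly nonreduced
(Theorem~\ref{thm:top}).

Most of the paper concerns the components $\Phi^q$ of lower degree. Equality
\eqref{eq:one} turns out to hold precisely when $D_1\cap D_2$ is reduced, that is,
when the divisors are splayed in codimension~$2$. This suggests that surjectivity
in degrees $\le q$ should be equivalent to splayedness in codimension $q+1$. We
prove this equivalence when each $D_i$ is free, or is tame with Jacobian ideal of
linear type; no condition is imposed on the union. For arbitrary divisors, we
prove that surjectivity in degrees $\le q$ implies bijectivity in those degrees,
and forces the intersection to be non-characteristic in codimension $q+1$
(Theorem~\ref{thm:low}). The tools are a rigidity property of $\Tor$ over the
algebra of differential forms and a deformation of the action of this algebra
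along an arc.

In full generality the suggested equivalence is false in both directions. In
particular, degree $n$ cannot be dropped from the criterion: {\em there are
divisors whose non-splayed locus has codimension $k$, and for which $\Phi^q$ is
bijective for all $q<n$, exactly when $4\le k\le n$\/} (Theorem~\ref{thm:sharp}).
For arbitrary divisors and $1<q<n$, we do not have a geometric condition
equivalent to surjectivity in degrees $\le q$.

Finally, Remark~2.21 of \cite{AF} expresses doubt that Chern classes can detect
splayedness. We show that on a projective variety they do, and that they also
determine the codimension of the non-splayed locus (Theorem~\ref{thm:chern}).

The general criterion is proved in \S\ref{sec:splay}, and lower degrees are
treated in \S\ref{sec:low}. The examples are in \S\ref{sec:sharp}, and the results
on Chern classes in \S\ref{sec:chern}.

\section{Splayedness}\label{sec:splay}

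\subsection{}
Fix $p\in V$, and let $(\cO,\fm)$ be the analytic local ring at $p$. We write
\[
E=\Omega^\bullet_{V,p}\quad,\quad \Lambda=E/\fm E=\textstyle\bigwedge^\bullet T_p^*V
\quad.
\]
Modules over such algebras will be graded and finitely generated, and left and
right modules are identified by the usual sign rule. Superscripts denote graded
pieces.

Closed analytic subspaces $X_1,\dots,X_r$ of $V$, not necessarily reduced, are
{\em splayed at $p$\/} if there is a coordinate system at $p$, divided into $r$
disjoint and possibly empty blocks, such that the ideal of $X_i$ is generated by
power series in the $i$-th block. If $X$ has ideal $I\subseteq\cO$, a derivation
$\theta$ is {\em logarithmic\/} if $\theta(I)\subseteq I$. These derivations form
a coherent sheaf $\Der_V(-\log X)$. We let
\[
W_p(X)=\{\xi\in T_p^*V:\ \xi(\theta(p))=0\text{ for all }
\theta\in\Der_{V,p}(-\log X)\}\quad.
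\]
The following is a form of the classical triviality lemma (cf.~\cite{Saito},
\cite{Fab}).

\begin{lemma}\label{lem:coord}
There are coordinates $x_1,\dots,x_n$ at $p$ such that $I$ is generated by power
series in $x_1,\dots,x_k$, and $dx_1,\dots,dx_k$ give a basis of $W_p(X)$.
\end{lemma}

\begin{proof}
Choose coordinates such that $I=I'\cO$ with $I'\subseteq\Cbb\{x_1,\dots,x_k\}$ and
$k$ minimal. The derivations $\partial_j$, $j>k$, are logarithmic, so $W_p(X)$
lies in the span of $dx_1,\dots,dx_k$. If the inclusion were strict, some
logarithmic $\theta$ would have $\theta(x_i)(p)\ne0$ for some $i\le k$. Then
$\theta'=\sum_{i\le k}\theta(x_i)|_{x_{k+1}=\dots=x_n=0}\,\partial_i$ preserves
$I'$ and does not vanish at the origin. After changing $x_1,\dots,x_k$, we may
assume $\theta'=\partial_k$. A column $f$ of generators of $I'$ then satisfies a
linear differential equation $\partial_kf=Af$, so $f=U\cdot f|_{x_k=0}$ for an
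invertible matrix~$U$. This contradicts the minimality of~$k$.
\end{proof}

Let $T_i=\Der_V(-\log X_i)$ and $T_0=\bigcap_{i=1}^r T_i$. Extending the
construction in \cite{AF}, define the sheaf $\Spla$ by the exact sequence
\begin{equation}\label{eq:splay}
0\longrightarrow \Der_V/T_0\longrightarrow\bigoplus_{i=1}^r\Der_V/T_i
\longrightarrow\Spla\longrightarrow0\quad.
\end{equation}

\begin{corol}\label{cor:W}
The $X_i$ are splayed at $p$ if and only if the sum of the spaces $W_p(X_i)$ is
direct. The set $\Sigma$ of points where they are not splayed is the support of
$\Spla$.
\end{corol}

\begin{proof}
If the $X_i$ are splayed, then $W_p(X_i)$ lies in the span of the differentials of
the $i$-th block. If the sum is direct, then the functions $x_1,\dots,x_k$
supplied by Lemma~\ref{lem:coord} for the various $X_i$ together form part of a
coordinate system. Finally, the fiber of $\Spla$ at $p$ is dual to the kernel of
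$\bigoplus_i W_p(X_i)\to T_p^*V$.
\end{proof}

\subsection{}
Suppose the coordinates are divided into two blocks, and let $\cO'\subseteq E'$
and $\cO''\subseteq E''$ be the algebras of functions and forms in each block.

\begin{lemma}\label{lem:indep}
For modules $M'$ over $E'$ and $M''$ over $E''$, and all $j>0$,
\[
\Tor_j^E(E\otimes_{E'}M',E\otimes_{E''}M'')=0\quad.
\]
\end{lemma}

\begin{proof}
Since $E$ is flat over $E'$, it suffices to show that
$E\otimes_{E''}M''\cong E'\otimes_{\cO'}(\cO\otimes_{\cO''}M'')$ is flat over $E'$.
The coordinates of the first block form a regular sequence on
$\cO\otimes_{\cO''}M''$, so this module is flat over $\cO'$ by the local criterion.
\end{proof}

We will use the standard identities, valid for graded ideals $F$, $F'$ of $E$:
\begin{equation}\label{eq:tor}
\Tor^E_j(E/F,E/F')=\begin{cases}
(F\cap F')/FF' & j=1,\\
\ker(F\otimes_EF'\to FF') & j=2,\\
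\Tor^E_{j-2}(F,F') & j\ge3.
\end{cases}
\end{equation}

\begin{defin}
For a subspace $X$ with ideal $I$ at $p$, let
\[
F(X)=\{\eta\in E:\ df\wedge\eta\in IE\text{ for all }f\in I\}\quad.
\]
\end{defin}

This is a graded ideal of $E$ containing $E^n$. If $X$ is a reduced divisor with
equation $f=0$, then $F(X)=f\cdot\Omega^\bullet_{V,p}(\log X)$. For a complete
intersection, $F(X)$ consists of the numerators of Aleksandrov's multilogarithmic
forms (see \cite{Schulze}, \S1). It suffices to check the defining condition on
generators of $I$. Hence, by flatness, if $I$ is extended from a block of
coordinates, then so is $F(X)$.

\begin{lemma}\label{lem:symbol}
The image of $F(X)$ in $\Lambda$ is $w\Lambda$, where $w$ is the product of a basis
of $W_p(X)$.
\end{lemma}

\begin{proof}
In the coordinates of Lemma~\ref{lem:coord}, $dx_1\wedge\dots\wedge dx_k\in F(X)$.
Conversely, let $\eta\in F(X)^q$, where we may assume $q<n$, and let $\zeta$ be any
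form of degree $n-q-1$. Then $\eta\wedge\zeta$ is the contraction of a volume form
with a derivation $\theta$, and $\theta$ is logarithmic because
$\eta\wedge\zeta\in F(X)$. Thus $\xi\wedge\eta(p)\wedge\zeta(p)=0$ for all
$\xi\in W_p(X)$. As $\zeta$ is arbitrary, $\xi\wedge\eta(p)=0$ for all such $\xi$,
so $w$ divides $\eta(p)$.
\end{proof}

\begin{theorem}\label{thm:top}
Let $X_1,\dots,X_r$ be closed analytic subspaces of $V$, and let
\[
\mu\colon F(X_1)\otimes_E\dots\otimes_EF(X_r)\longrightarrow
F(X_1)\cap\dots\cap F(X_r)
\]
be the multiplication map. The following are equivalent:
\begin{enumerate}
\item[(a)] $X_1,\dots,X_r$ are splayed at $p$;
\item[(b)] $\mu$ is bijective;
\item[(c)] $\mu$ is injective;
\item[(d)] $\mu$ is surjective in degree $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). The ideals $F=\bigcap_{i<r}F(X_i)$ and $F'=F(X_r)$ are extended from
complementary blocks, so $F\otimes_EF'\cong F\cap F'$ by Lemma~\ref{lem:indep} and
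\eqref{eq:tor}. This gives (b) by induction on $r$, and (b) implies (c) and (d).

Let $W_i=W_p(X_i)$, and let $w_i$ be the product of a basis of $W_i$. If (d) holds,
then $w_1\cdots w_r\ne0$ by Lemma~\ref{lem:symbol}, so the sum of the $W_i$ is
direct. If (c) holds, then the source of $\mu$ vanishes in degrees $>n$. By
Lemma~\ref{lem:symbol} this source surjects onto
$w_1\Lambda\otimes_\Lambda\dots\otimes_\Lambda w_r\Lambda$, which is a copy of
$\Lambda/(\sum W_i)\Lambda$ with generator in degree $\sum\dim W_i$. Its top degree
is $n+\sum\dim W_i-\dim\sum W_i$, so again the sum is direct. In both cases
Corollary~\ref{cor:W} gives~(a).
\end{proof}

From now on, $D_1$ and $D_2$ are reduced divisors without common components, with
local equations $g$ and $h$, and $\Sigma$ is their non-splayed locus. We write
$D=D_1\cup D_2$ and $L_i=\Omega^\bullet_{V,p}(\log D_i)$.

\begin{corol}\label{cor:div}
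The divisors $D_1$, $D_2$ are splayed at $p$ if and only if
$\Phi\colon L_1\otimes_EL_2\to\Omega^\bullet_{V,p}(\log D)$ is bijective, if and only
if $\Phi$ is injective, if and only if $\Phi^n$ is surjective.
\end{corol}

\begin{proof}
Since $g$ and $h$ are coprime, $(h\,dg+g\,dh)\wedge\eta\in ghE$ exactly when
$dg\wedge\eta\in gE$ and $dh\wedge\eta\in hE$. Thus $F(D)=F(D_1)\cap F(D_2)$, and
clearing denominators identifies $\Phi$ with~$\mu$.
\end{proof}

\section{Forms of lower degree}\label{sec:low}

\subsection{}\label{ss:setup}
Let $\widetilde E=E\oplus uE$ be obtained by adjoining an exterior variable $u$ of
degree~$1$, and let $\rho=dg-gu$. Multiplication by $\rho$ makes $\widetilde E$ the
Koszul cochain complex on $g$ and its partial derivatives. An element
$\alpha-u\eta$ is a cocycle exactly when $dg\wedge\eta=g\alpha$. Therefore
\begin{equation}\label{eq:cycles}
L_1^j\cong\ker(\rho\colon\widetilde E^{j+1}\to\widetilde E^{j+2})\quad,\quad
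\omega\mapsto dg\wedge\omega-u\,g\omega\quad.
\end{equation}
In particular, sheaves of logarithmic forms are reflexive. By the
Auslander-Buchsbaum formula, the locus where a reflexive sheaf has projective
dimension $\ge q$ has codimension $\ge q+2$, for every $q\ge1$.

The divisor $D_1$ is {\em free\/} at $p$ if $L_1^1$ is free; then
$L_1^j=\bigwedge^jL_1^1$ is free for all $j$ (\cite{Saito}, \S1). It is {\em tame\/}
at $p$ if $\pd_\cO L_1^j\le j$ for all $j$. We say that it is {\em of linear type\/}
if the ideal $J_g=(\partial_1g,\dots,\partial_ng)$ is of linear type, that is, if
its symmetric and Rees algebras agree.

The blow-up of $J_g$ is the closure of the graph of $y\mapsto[dg(y)]$ in
$\Pbb(T^*V)$. For $p\in D_1$, let $C_p(D_1)\subseteq\Pbb(T_p^*V)$ be its fiber over
$p$, the set of {\em limiting conormals.\/} By the chain rule, $g$ vanishes to higher
order than $J_g$ along any arc through $p$ not contained in $D_1$. Hence $C_p(D_1)$
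does not depend on the choice of $g$, and lies in $\Pbb(W_p(D_1))$. We let
\[
\Sigma^{\rm ch}=\{p\in D_1\cap D_2:\ C_p(D_1)\cap C_p(D_2)\ne\emptyset\}
\subseteq\Sigma\quad.
\]
For $1\le q\le n$ we compare three conditions, the empty set having infinite
codimension:
\begin{itemize}
\item[$(S_q)$] $\Sigma$ has codimension $\ge q+2$ at $p$;
\item[$(G_q)$] $\Phi^j$ is surjective at $p$ for all $j\le q$;
\item[$(N_q)$] $\Sigma^{\rm ch}$ has codimension $\ge q+2$ at $p$.
\end{itemize}
By coherence, $(G_q)$ is an open condition on $p$.

\begin{theorem}\label{thm:low}
Let $D_1$, $D_2$ be reduced divisors without common components.
\begin{enumerate}
\item[(i)] $(G_q)$ implies that $\Phi^j$ is bijective for $j\le q$, and it implies
$(N_q)$.
\item[(ii)] If each $D_i$ is free or of linear type near $p$, then $(G_q)$ implies
$(S_q)$.
\item[(iii)] If $D_1$ and $D_2$ are tame at $p$, then $(S_q)$ implies $(G_q)$.
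\item[(iv)] $(G_1)$ and $(S_1)$ are equivalent, and they hold if and only if the
scheme $D_1\cap D_2$ is reduced at $p$.
\end{enumerate}
\end{theorem}

The proof occupies \S\S\ref{ss:rigid}--\ref{ss:proof}.

\subsection{Rigidity}\label{ss:rigid}
We adapt the classical proof of rigidity of $\Tor$ by reduction to the diagonal
(cf.~\cite{Auslander}). The odd variables are handled with the long exact sequence
of Cartan homology (cf.~\cite{AHH}).

For a function $a$ in the maximal ideal, let $K(a)$ be the Koszul complex
$E\xrightarrow{a}E$. For a $1$-form $a$, let $K(a)$ be the Cartan complex
$\cdots\xrightarrow{a}E(-2)\xrightarrow{a}E(-1)\xrightarrow{a}E$. Let
$K(a_1,\dots,a_s)$ be the tensor product of such complexes. If $z_1,\dots,z_l$ are
part of a coordinate system, then $K(z,dz)$ is a free resolution of $E/(z,dz)$.

\begin{prop}\label{prop:rigid}
Let $M$, $N$ be $E$-modules. If $\Tor_1^E(M,N)$ vanishes in degrees $\le q$, then so
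does $\Tor_j^E(M,N)$ for every $j\ge1$.
\end{prop}

\begin{proof}
Let $P$, $P'$ be free resolutions of $M$, $N$. Extend $M$, $P$ along the first
projection, and $N$, $P'$ along the second, to the algebra $E_2$ of forms on
$V\times V$ at $(p,p)$. By Lemma~\ref{lem:indep}, the tensor product of the two
resolutions resolves the tensor product $G$ of the two modules. Its restriction to
the diagonal is $P\otimes_EP'$. So, if $z_1,\dots,z_n$ are equations for the
diagonal,
\[
\Tor_j^E(M,N)=\Tor_j^{E_2}(G,E_2/(z,dz))=H_j(G\otimes K(z,dz))\quad.
\]
It therefore suffices to prove the assertion for
$H_j=H_j(G\otimes K(a_1,\dots,a_s))$, for every sequence of functions and $1$-forms
as above. We use induction on $s$, the case $s=0$ being trivial. Let $H'_j$ be the
homology for $a_1,\dots,a_{s-1}$. In the rest of the proof we only consider
degrees~$\le q$, and we assume $H_1=0$.

If $a_s$ is a function, there are exact sequences
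$H'_j\xrightarrow{a_s}H'_j\to H_j\to H'_{j-1}$. Nakayama's lemma gives $H_1'=0$. By
induction $H'_j=0$ for all $j\ge1$, and so $H_j=0$ for $j\ge2$.

If $a_s$ is a $1$-form, the inclusion of the $0$-th term of $K(a_s)$ gives a long
exact sequence
\[
\cdots\to H_j(-1)\to H'_j\to H_j\to H_{j-1}(-1)\to\cdots\quad.
\]
Taking $j=1$ gives $H_1'=0$, so by induction $H'_j=0$ for all $j\ge1$. Then $H_j$
embeds in $H_{j-1}(-1)$, and vanishes by induction on~$j$.
\end{proof}

Let $P_1$, $P_2$ be any free resolutions of $L_1$, $L_2$ over $E$, and let
$B=P_1\otimes_EP_2$. Each graded piece $B^j$ is a complex of finitely generated
free $\cO$-modules.

\begin{corol}\label{cor:resol}
If $(G_q)$ holds, then for $j\le q$ the map $\Phi^j$ is bijective and $B^j$ is a
resolution of $\Omega^j_{V,p}(\log D)$.
\end{corol}

\begin{proof}
Apply Proposition~\ref{prop:rigid} to $E/F(D_1)$ and $E/F(D_2)$, and use
\eqref{eq:tor}.
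\end{proof}

\subsection{Deformation along an arc}
Call a nonzero $\xi\in T_p^*V$ {\em admissible\/} for $D_i$ if $[\xi]\in C_p(D_i)$,
or if $D_i$ is free at $p$ and $\xi\in W_p(D_i)$.

\begin{prop}\label{prop:pd}
If $(G_q)$ holds at $p$ and some $\xi$ is admissible for both $D_1$ and $D_2$, then
$\pd_\cO\Omega^q_{V,p}(\log D)\ge q$.
\end{prop}

\begin{proof}
Use coordinates to identify $E$ with $\Lambda\otimes_\Cbb\cO$. Let
$R=\Cbb\{\tau\}$, with fraction field $\kappa$, and let
$\Lambda_R=\Lambda\otimes_\Cbb R$, $\Lambda_\kappa=\Lambda\otimes_\Cbb\kappa$. We
first construct complexes $\cP_i$ of free $\Lambda_R$-modules such that:
\begin{enumerate}
\item[(a)] $\cP_i/\tau\cP_i\cong P_i/\fm P_i$ for some free resolution $P_i$ of $L_i$
over $E$;
\item[(b)] $\cP_i\otimes_R\kappa$ resolves a nonnegatively graded
$\Lambda_\kappa$-module $M_i$ with $M_i^0=\kappa$ and $\xi M_i=0$.
\end{enumerate}
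By symmetry, we may take $i=1$.

Suppose that $D_1$ is free and $\xi\in W_p(D_1)$. Since $L_1$ is free over $\cO$,
the complex $P_1/\fm P_1$ resolves $L_1/\fm L_1$. The module $L_1^1$ is dual to the
free module $\Der_{V,p}(-\log D_1)$, so $\xi\in\fm L_1^1$. Hence $\xi$ kills the
algebra $L_1/\fm L_1$, and we may take $\cP_1=(P_1/\fm P_1)\otimes_\Cbb R$.

Suppose instead that $[\xi]\in C_p(D_1)$. Make $L_1$ a module over $\widetilde E$ by
letting $u$ act as $dg/g$; then $\rho$ acts as zero. Let $P_1$ be a free resolution
of $L_1$ over $\widetilde E$. It is also a free resolution over $E$. Choose an arc
through $p$, not contained in $D_1$, along which $[dg]$ tends to $[\xi]$. It gives
a local homomorphism $\cO\to R$, and we set $\cP_1=P_1\otimes_\cO R$. This is a
complex of free modules over $\widetilde\Lambda_R=\Lambda_R\oplus u\Lambda_R$.

As $g$ has higher order than $J_g$ on the arc, the image of $\rho$ in
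$\widetilde\Lambda_R$ is a nonzero scalar multiple of an element
$\rho_0\equiv\xi\bmod\tau$. Let $\alpha$ be the $R$-algebra automorphism of
$\widetilde\Lambda_R$ which sends $\xi$ to $\rho_0$, and fixes $u$ and a complement
of $\xi$ in $T_p^*V$. Let $\Lambda_R$ act on $\cP_1$ through $\alpha$. The terms of
$\cP_1$ are free for this action, and (a) holds since $\alpha$ is the identity
modulo $\tau$. The image of $g$ in $\kappa$ is nonzero, and $L_1[1/g]=E[1/g]$ is
free over $\cO[1/g]$. So $\cP_1\otimes_R\kappa$ resolves
$M_1=L_1\otimes_\cO\kappa$. This module is killed by $\rho_0$, which proves (b).

Now write $\Lambda_\kappa=\kappa[\xi]\otimes\Lambda'$, where $\kappa[\xi]$ and
$\Lambda'$ are the exterior algebras on $\xi$ and on a complement. By (b) and the
K\"unneth formula,
\[
\Tor^{\Lambda_\kappa}(M_1,M_2)\cong\Tor^{\kappa[\xi]}(\kappa,\kappa)\otimes_\kappa
\Tor^{\Lambda'}(M_1,M_2)\quad.
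\]
Here $\Tor_q^{\kappa[\xi]}(\kappa,\kappa)$ is a copy of $\kappa$ in degree $q$, and
$(M_1\otimes_{\Lambda'}M_2)^0=\kappa$. Thus the complex
$(\cP_1\otimes_{\Lambda_R}\cP_2)^q$ of finitely generated free $R$-modules has
nonzero $H_q$ over~$\kappa$. By semicontinuity it has nonzero $H_q$ modulo~$\tau$.
By (a) this says that $H_q(B^q\otimes_\cO\Cbb)\ne0$. By Corollary~\ref{cor:resol},
this space is $\Tor_q^\cO(\Omega^q_{V,p}(\log D),\Cbb)$.
\end{proof}

\subsection{}\label{ss:proof}
We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
(i) The first assertion is in Corollary~\ref{cor:resol}. Since $(G_q)$ holds near
$p$, Proposition~\ref{prop:pd} shows that near $p$ the set $\Sigma^{\rm ch}$ lies in
the locus where $\pd\Omega^q_V(\log D)\ge q$. This locus has codimension $\ge q+2$.

(ii) If $J_g$ is of linear type, its blow-up is defined in $\Pbb(T^*V)$ by the
equations $\xi(\theta)=0$, for the derivations $\theta$ with $\theta(g)=0$. These
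derivations are logarithmic, so $\Pbb(W_y(D_1))\subseteq C_y(D_1)$ for $y\in D_1$.
Thus, under either hypothesis, all nonzero elements of $W_y(D_i)$ are admissible
for $y$ near $p$. By Corollary~\ref{cor:W}, the argument in (i) now applies
to~$\Sigma$.

(iii) Compute $\Tor^E(L_i,\Cbb)$ with the resolution $K(x,dx)$ of $\Cbb$, where $x$
is a coordinate system. The degree $j$ part of $L_i\otimes K(x,dx)$ is filtered by
copies of the Koszul complexes of $x$ on $L_i^{j-a}$, shifted by $a$, for
$0\le a\le j$. By tameness, these have no homology above homological degree
$(j-a)+a=j$. So if $P_i$ is the minimal resolution of $L_i$, its $l$-th term is
generated in degrees $\ge l$. For this choice, $B^j$ has length at most~$j$.

Let $j\le q$. The higher homology modules of $B^j$ are the stalks at $p$ of coherent
sheaves, which vanish off $\Sigma$ by Lemma~\ref{lem:indep}. As $\Sigma$ has
codimension greater than $j$, the acyclicity lemma (\cite{PS1}) shows that they
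vanish. So $A^j=(L_1\otimes_EL_2)^j$ has projective dimension $\le q$, and therefore
has depth $\ge2$ at every prime containing the ideal of $\Sigma$. The kernel and
cokernel of $\Phi^j$ are supported on $\Sigma$ by Corollary~\ref{cor:div}, and its
target is torsion-free. Hence $\Phi^j$ is bijective.

(iv) By the depth lemma, $A^1=(L_1^1\oplus L_2^1)/\Omega^1_{V,p}$ has depth $\ge2$ at
every prime of height $\ge3$. So the last argument shows that $(S_1)$ implies
$(G_1)$. Conversely, assume $(G_1)$. The divisors $D_1$, $D_2$, $D$ are all free
outside a set of codimension $\ge3$, and by Proposition~\ref{prop:pd} this set
contains $\Sigma$ near $p$. This gives $(S_1)$.

The scheme $Z=D_1\cap D_2$ is Cohen-Macaulay of pure codimension $2$. If $(S_1)$
holds, then $Z$ is generically a product of reduced hypersurfaces, so it is
reduced. If $Z$ is reduced, then $dg\wedge dh\ne0$ at general points of $Z$, so
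$(S_1)$ holds.
\end{proof}

\begin{example}
Conditions $(G_q)$ and $(S_q)$ are equivalent for all $q$ whenever each $D_i$ belongs
to one of the following classes.
\begin{itemize}
\item Free divisors.
\item Divisors with isolated singularities. Here $J_g$ is a complete intersection,
hence of linear type. The complex $(\widetilde E,\rho)$ is exact in degrees $<n$, so
\eqref{eq:cycles} gives $\pd L_1^j\le j$ for $j\le n-2$. For larger $j$ this bound
follows from reflexivity.
\item Tame, Saito-holonomic, strongly Euler-homogeneous divisors, such as tame
hyperplane arrangements. Walther proved that these are of linear type
(\cite{Walther}, \S3).\qede
\end{itemize}
\end{example}

There is also an unconditional criterion using only $1$-forms.

\begin{corol}\label{cor:oneforms}
The divisors $D_1$, $D_2$ are splayed at $p$ if and only if $D_1\cap D_2$ is reduced
at $p$ and the $\cO$-modules $L_1^1\oplus L_2^1$ and
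$\Omega^1_{V,p}\oplus\Omega^1_{V,p}(\log D)$ are isomorphic.
\end{corol}

\begin{proof}
By Theorem~\ref{thm:low}, under either condition the sequence
\[
0\longrightarrow\Omega^1_{V,p}\longrightarrow L_1^1\oplus L_2^1\longrightarrow
\Omega^1_{V,p}(\log D)\longrightarrow0
\]
is exact. It splits exactly when the dual of its first map is surjective, which
means $\Spla_p=0$. By Miyata's theorem (\cite{Miyata}), a short exact sequence of
finitely generated $\cO$-modules splits as soon as its middle term is isomorphic to
the sum of the other two.
\end{proof}

The $\Ext$ hypothesis in Theorem~2.12 of \cite{AF} is one way of forcing this
sequence to split.

\section{The top degree is necessary}\label{sec:sharp}

\subsection{}
The next result shows that part (ii) of Theorem~\ref{thm:low} fails for general
divisors, and determines the codimensions in which non-splayedness can escape all
forms of degree less than $n$.

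\begin{theorem}\label{thm:sharp}
Let $2\le k\le n$. The following are equivalent:
\begin{enumerate}
\item[(a)] there are reduced divisors $D_1$, $D_2$ in $(\Cbb^n,0)$, without common
components, such that $\Sigma$ has codimension $k$ and $\Phi^q$ is bijective for all
$q<n$;
\item[(b)] $k\ge4$.
\end{enumerate}
If $k\ge 4$, then $D_2$ may be taken to be a hyperplane.
\end{theorem}

We begin by computing $\coker\Phi$ when $D_2$ is nonsingular.

\begin{lemma}\label{lem:smooth}
Let $D_2=\{x=0\}$, where $x$ is one of the coordinates, and let
$\cH^j=H^j(L_1,dx\wedge)$. There are exact sequences
\[
0\longrightarrow\cH^j/x\cH^j\longrightarrow\coker\Phi^j\longrightarrow
\ker(x\colon\cH^{j+1}\to\cH^{j+1})\longrightarrow0\quad.
\]
Further, $\cH^j\cong(\partial_xg)\cdot H_{n-j}(K')$, where $K'$ is the Koszul complex
over $\cO$ on $g$ and its $n-1$ other partial derivatives.
\end{lemma}

\begin{proof}
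We have $F(D_2)=(x,dx)$. Also $F(D_1)\cap xE=xF(D_1)$, because $x$ does not divide
$g$. So division by $g$ identifies $F(D_1)\cap F(D_2)$ with
$\{\omega\in L_1:dx\wedge\omega\in xL_1\}$, and $F(D_1)F(D_2)$ with
$xL_1+dx\wedge L_1$. Hence $\coker\Phi^j=H^j(L_1/xL_1,dx\wedge)$, which gives the
exact sequences.

Write $a=\partial_xg$, $\rho=\rho'+a\,dx$, and
$\widetilde E=K'\oplus dx\wedge K'$, where $K'$ is viewed as a cochain complex with
differential $\rho'$. An element $\alpha+dx\wedge\beta$ is killed by $\rho$ exactly
when $\rho'\alpha=0$ and $a\alpha=\rho'\beta$. Under \eqref{eq:cycles}, the kernel of
$dx\wedge$ on $L_1^j$ therefore consists of the elements $dx\wedge\beta$ with $\beta$
a $j$-cocycle of $K'$. Such an element is in the image of $dx\wedge$ exactly when
$a\beta$ is a coboundary. So $\cH^j\cong aH^j(K')=aH_{n-j}(K')$.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)} in Theorem~\ref{thm:sharp}]
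Theorem~\ref{thm:low}(iv) excludes $k=2$. Suppose $k=3$, so that $n\ge 3$ and $(G_2)$
holds. Let $p$ be a general point, near the origin, of a component $\Sigma_0$ of
$\Sigma$ of codimension~$3$.

Assume first that both divisors are singular along $\Sigma_0$. Their Jacobian ideals
at $p$ are proper and have height $\ge2$, so $\dim C_p(D_i)\ge1$. Thom's condition
$a_g$ holds at general points of any subvariety of $\{g=0\}$, and similarly for $h$
(\cite{Hironaka}). This says that both sets $C_p(D_i)$ lie in the projectivized
conormal space of $\Sigma_0$ at $p$. That space is a projective plane, so the two
sets meet. Thus general points of $\Sigma_0$ lie in $\Sigma^{\rm ch}$, contrary to
Theorem~\ref{thm:low}(i).

So we may assume $D_2=\{x=0\}$ at $p$. By Lemma~\ref{lem:smooth} and Nakayama's
lemma, $\cH^j=0$ for $j<n$, and $x$ is a nonzerodivisor on $\cH^n$. The module
$\cH^n/x\cH^n=\coker\Phi^n$ has support $\Sigma$, so the support of $\cH^n$ has a
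component of codimension~$2$. At a general point of this component $D_1$ is free,
and $(L_1,dx\wedge)$ is the Koszul cochain complex on generators of an ideal of
height~$2$. Therefore $\cH^2\ne0$ along this component, a contradiction.
\end{proof}

\subsection{Construction of the examples}
Let $4\le k\le n$ and $m=n-k+1$. The divisor $D_1$ will be built from an
$m$-parameter deformation of the cone over a nodal plane curve. The duality in
Step~1 and the freeness in Step~2 are known in greater generality (\cite{Sernesi},
\cite{Pellikaan}); we include the short arguments.

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)} in Theorem~\ref{thm:sharp}]
{\em Step 1: the curve.\/}
Let $I\subseteq\Cbb[y_1,y_2,y_3]$ be the ideal of $\binom{m+1}2$ general points of
$\Pbb^2$, and $\cI$ its sheaf. Then $I_j=0$ for $j<m$, and $\dim I_m=m+1$. For
$d\gg0$, a general $f\in(I^2)_d$ defines a curve with nodes at these points and no
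other singularities. Write $f_j=\partial f/\partial y_j$. The ideal $J_f$ has
saturation $I$, so $N_0=I/J_f$ has finite length.

Let $\cS$ be the rank $2$ kernel of the surjection $\cO_{\Pbb^2}(1-d)^3\to\cI$ given
by the $f_j$. Then $(N_0)_j=H^1(\cS(j))$ and $\cS^\vee=\cS(3d-3)$. By Serre duality,
$(N_0)_j$ is dual to $(N_0)_{3d-6-j}$. So the top degree of $N_0$ is
\[
\sigma=3d-6-m>d\quad,
\]
and $(N_0)_\sigma$ has dimension $m+1$. For $d\gg0$ we have
$(I/I^2)_\sigma=H^0(\cI/\cI^2(\sigma))$, and forms of degree $\sigma-d+1$ separate
the points. As the $f_j$ generate $\cI/\cI^2$, it follows that
$I_\sigma=(J_f+I^2)_\sigma$. We may thus choose
$s_0,\dots,s_m\in(I^2)_\sigma$ representing a basis of $(N_0)_\sigma$.

Choose the coordinates $y_j$ generally, so that $f_1$, $f_2$ are coprime and no node
lies on $y_3=0$. By Euler's formula, $f_1$ and $f_2$ generate $\cI$ at the nodes.

{\em Step 2: the deformation.\/}
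Let $G=f+\sum_{i=0}^mt_is_i$ and $G_j=\partial G/\partial y_j$. Note that
$G_j\in I\Cbb\{y,t\}$. The ring $A=\Cbb\{y,t\}/(G_1,G_2)$ is Gorenstein of dimension
$m+2$. The quotient $A/IA=\Cbb\{y,t\}/I\Cbb\{y,t\}$ is Cohen-Macaulay of the same
dimension. Both are flat over $\Cbb\{t\}$. So $IA$ is a maximal Cohen-Macaulay
$A$-module, flat over $\Cbb\{t\}$, with special fiber $IA_0$, where $A_0=A/(t)$.

The ideal $IA_0$ vanishes at the minimal primes of $A_0$ containing $I$, and $f_3$
lies in no other minimal prime. So $f_3$ is a nonzerodivisor on $IA_0$. It follows
that $G_3$ acts injectively on $IA$, with cokernel finite and free over $\Cbb\{t\}$.

If $b\in A$ and $bG_3=0$, then $bI$ is killed by $G_3$, so $bI=0$. Thus
$G_3A\cong A/(0:IA)$. This ring is Cohen-Macaulay of dimension $m+2$, since it is
linked to $A/IA$ in the Gorenstein ring $A$ (\cite{PS2}). By the depth lemma,
$N=IA/G_3A$ has depth $\ge m+1$. Since $N/(t)N=N_0$, the module $N$ is finite and
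free over $\Cbb\{t\}$, and $s_0,\dots,s_m$ are part of a basis.

Let $I'$ be the ideal of $\Cbb\{y,t\}$ generated by the forms in $I$ of degree
$>\sigma$. Any such form can be written as $b=\sum a_jf_j$ with homogeneous $a_j$.
Since $\partial s_i/\partial y_j\in I$ and $\sigma>d$,
\[
b-\sum_j a_jG_j=-\sum_{i,j}t_ia_j\frac{\partial s_i}{\partial y_j}\in(t)I'\quad.
\]
By Nakayama's lemma, $I'$ maps to zero in $N$. In particular, $N$ is supported on
$y=0$, and $y_js_i=0$ in $N$ for all $i$, $j$.

By coherence, these conclusions hold near the origin. Fix a small
$\varepsilon\ne0$, restrict to $t_0=\varepsilon$, and set
\[
s=\varepsilon s_0+t_1s_1+\dots+t_ms_m\quad,\quad
g_j=\partial(f+s)/\partial y_j\quad.
\]
Now write $t=(t_1,\dots,t_m)$ and $\bar A=\Cbb\{y,t\}/(g_1,g_2)$. By the flatness
properties just proved:
\begin{enumerate}
\item[(1)] $g_3$ is a nonzerodivisor on $I\bar A$;
\item[(2)] in $\bar A/g_3\bar A$, the elements $s,s_1,\dots,s_m$ are killed by
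$(y)$ and are linearly independent over $\Cbb\{t\}$.
\end{enumerate}

{\em Step 3: the divisors.\/}
In $\Cbb^n$, with coordinates $y$, $t$, $z_1,\dots,z_{k-4}$, let
\[
g=f+s+z_1^2+\dots+z_{k-4}^2\quad,\quad x=t_1\quad,
\]
and let $D_1=\{g=0\}$, $D_2=\{x=0\}$. The critical locus of $g$ has codimension
$\ge2$, so $g$ is reduced, and $x$ does not divide $g$. We have $\partial_xg=s_1$.
By Euler's formula, $g\equiv(1-\sigma/d)s$ modulo $(g_1,g_2,g_3,z)$. Also
$g_1,g_2,z$ is a regular sequence. So the homology of the complex $K'$ in
Lemma~\ref{lem:smooth} is the Koszul homology
\[
H_i=H_i(g_3,s,s_2,\dots,s_m;\bar A)\quad.
\]
By (2), $s_1H_0\cong\Cbb\{t\}=\cO/(y,z)$. We claim that $s_1H_i=0$ for $i\ge1$.

Let $\partial$ be the differential of the Koszul complex on $s,s_2,\dots,s_m$, and
let $e$ be the Koszul generator corresponding to $g_3$. Let
$\zeta=\zeta_0+e\wedge\zeta_1$ be a cycle of degree $i\ge1$, where $\zeta_0$,
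$\zeta_1$ do not involve $e$. Then $\partial\zeta_0=-g_3\zeta_1$. By (2), all
coefficients of $\zeta_0$ lie in $(y)$, and hence $s_1\zeta_0=g_3w$ for some $w$ not
involving $e$. Subtracting the boundary of $e\wedge w$ from $s_1\zeta$ leaves the
cycle $e\wedge v$, where $v=s_1\zeta_1+\partial w$. Thus $g_3v=0$. The coefficients
of $v$ lie in $I\bar A$, so $v=0$ by (1). This proves the claim.

Therefore $\cH^j=0$ for $j<n$, and $\cH^n\cong\cO/(y,z)$. By
Lemma~\ref{lem:smooth},
\[
\coker\Phi^q=0\ \text{ for }q<n\quad,\quad\coker\Phi^n\cong\cO/(y,z,x)\quad.
\]
By Theorem~\ref{thm:low}(i), $\Phi^q$ is bijective for $q<n$. By
Corollary~\ref{cor:div}, $\Sigma=\{y=z=x=0\}$, which has codimension~$k$.
\end{proof}

\subsection{}
Tameness cannot be omitted from Theorem~\ref{thm:low}(iii) either.

\begin{example}\label{ex:abelian}
Let $D_1\subseteq\Cbb^4$ be the cone over a general projection of an abelian surface
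$Y$ to $\Pbb^3$, and let $D_2=\{x=0\}$ be a general hyperplane through the origin.
The projected surface has normal crossings except at finitely many pinch points.
So the divisors are splayed on $U=\Cbb^4\smallsetminus\{0\}$, and $(S_2)$ holds at
the origin. We show that $(G_2)$ fails there.

We may work with the algebraic sheaves $L^j=\Omega^j(\log D_1)$. Near each point of
$U$ there is a derivation $\theta$, logarithmic along $D_1$, with $\theta(x)=1$: use
the Euler derivation off $D_2$, and splayedness on $D_2$. Contraction with $\theta$
shows that $(L,dx\wedge)$ is exact on $U$. Since the $L^j$ are reflexive and
$H^1(U,\cO)=H^2(U,\cO)=0$, breaking this complex into short exact sequences gives
\[
\cH^3\cong\ker\big(dx\wedge\colon H^1(U,L^1/\Omega^1)\to H^1(U,L^2/\Omega^2)\big)\quad.
\]
Let $\nu\colon\widetilde U\to U$ be the normalization of $D_1\cap U$; it is the
punctured cone over $Y$. On the normal crossing locus, inverting the residue gives
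maps $\nu_*\Omega^{j-1}_{\widetilde U}\to L^j/\Omega^j$. They commute with $dx\wedge$ up
to sign, and the map for $j=1$ is bijective. They extend to $U$ with the same
properties, since all these sheaves have depth $\ge2$ along the lines over the pinch
points.

Now $H^1(Y,\cO_Y)\ne0$ is the weight $0$ part of $H^1(\widetilde U,\cO)$, and $dx\wedge$
sends it to the weight~$1$ part of $H^1(\widetilde U,\Omega^1)$. This part is zero,
because $H^1(Y,\cO_Y(1))=0$ and $\Omega^1_Y$ is trivial. So $\cH^3$ is nonzero, and it
has finite length. By Lemma~\ref{lem:smooth}, $\Phi^2$ is not surjective.
\qede\end{example}

\section{Chern classes}\label{sec:chern}

\subsection{}
Let $V$ be a nonsingular complex projective variety. We take Chern classes in its
Chow ring with rational coefficients. Let $\cS\ne0$ be a coherent sheaf whose
support has codimension $k\ge1$, and let $[\cS]$ be its cycle in codimension $k$. By
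Riemann-Roch (\cite{Fulton}, \S\S15.2, 18.3), the Chern character of $\cS$ begins
with $[\cS]$. By Newton's identities,
\begin{equation}\label{eq:lead}
c(\cS)=1+(-1)^{k-1}(k-1)!\,[\cS]+\text{terms of higher codimension}\quad.
\end{equation}
The class $[\cS]$ is nonzero, even numerically, since it has positive degree.

\begin{theorem}\label{thm:chern}
Let $X_1,\dots,X_r$ be proper closed subschemes of $V$, and let $T_0,\dots,T_r$ be as
in \eqref{eq:splay}. The $X_i$ are splayed at every point if and only if
\[
c(TV)^{r-1}\,c(T_0)=c(T_1)\cdots c(T_r)\quad.
\]
If the non-splayed locus has codimension $k$, then the first nonzero term of the
left side minus the right side is $(-1)^{k-1}(k-1)!\,[\Spla]$, in codimension~$k$.
\end{theorem}

\begin{proof}
By \eqref{eq:splay}, $c(TV)^{r-1}c(T_0)=c(T_1)\cdots c(T_r)\,c(\Spla)$. Now apply
Corollary~\ref{cor:W} and \eqref{eq:lead}.
\end{proof}

For two divisors, $T_0=\Der_V(-\log D)$. So the converse of Corollary~2.20 in
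\cite{AF} holds. The corresponding identity for $1$-forms holds in much greater
generality.

\begin{corol}
The scheme $D_1\cap D_2$ is reduced if and only if
\[
c(\Omega^1_V)\,c(\Omega^1_V(\log D))=c(\Omega^1_V(\log D_1))\,c(\Omega^1_V(\log D_2))
\quad.
\]
\end{corol}

\begin{proof}
The map $\Phi^1$ is injective, since $L_1^1\cap L_2^1=\Omega^1_{V,p}$ at each point.
So the ratio of the two sides is $c(\coker\Phi^1)$. Apply \eqref{eq:lead} and
Theorem~\ref{thm:low}(iv).
\end{proof}

\subsection{}
Although the forms of degree less than $n$ do not detect splayedness, they suffice
for the identity of Chern-Schwartz-MacPherson classes proposed in \cite{AF}, \S3.

\begin{corol}
If $(G_q)$ holds at every point of $V$, then
\[
c(TV)\cap\csm(V\smallsetminus D)=\csm(V\smallsetminus D_1)\cdot
\csm(V\smallsetminus D_2)
\]
in codimensions $\le q+1$. In particular, $(G_{n-1})$ implies the whole identity.
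\end{corol}

\begin{proof}
Up to sign, the characteristic cycle of the indicator function of
$V\smallsetminus D_1$ is locally the limit of the graphs of $\lambda\,dg/g$ as
$\lambda\to0$ (\cite{Ginsburg}, \S3). Its nonzero covectors are thus limiting
conormals of $D_1$, and similarly for $D_2$. Let $Z$ be the closed set over which the
supports of the two cycles share a nonzero covector. Then
$Z\subseteq\Sigma^{\rm ch}$, so $Z$ has codimension $\ge q+2$ by
Theorem~\ref{thm:low}(i).

Sch\"urmann proved that
$\csm(\varphi)\cdot\csm(\psi)=c(TM)\cap\csm(\varphi\psi)$ on any nonsingular variety
$M$, whenever the supports of the characteristic cycles of $\varphi$ and $\psi$ share
no nonzero covector (\cite{Schurmann}, Theorem~1.2). So the identity holds on
$M=V\smallsetminus Z$. Restriction to $M$ commutes with $\csm$, and is injective on
Chow groups of codimension $\le q+1$.
\end{proof}

\end{document}
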